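# A short proof that finite solutions of the pentagon equation give Hopf algebras with positive bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colazzo and Janssens proved that the two coefficient Hopf algebras of a finite bijective set-theoretic solution of the pentagon equation have bases that are positive and Φ-set-theoretic. We give a one-page proof that uses no structure theory of solutions and computes no structure constants. The key fact is that two blocks of the permutation matrix of the solution are equal or have disjoint supports. A separate short argument determines all Φ-set-theoretic bases of all Hopf algebras. It recovers their classification for group algebras and proves their conjecture on positive bases.

## 1. The theorem and earlier work

Let $k$ be a field. A basis $\mathcal B$ of a Hopf algebra $H$ over $k$ is *positive* if $\operatorname{char}k=0$ and the structure constants of the unit, product, counit $\varepsilon$, coproduct $\Delta$ and antipode $\sigma$ are all nonnegative. In Sweedler notation, consider the mutually inverse maps
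$$\Phi(a\otimes b)=a_{(1)}\otimes a_{(2)}b,\qquad \Phi^{-1}(a\otimes b)=a_{(1)}\otimes \sigma(a_{(2)})b. \tag{1}$$
The basis is *Φ-set-theoretic* if $\Phi$ sends every basis tensor $b\otimes c$, with $b,c\in\mathcal B$, to a basis tensor.

Let $S$ be a nonempty finite set, and let $s$ be a bijection of $S\times S$ satisfying the reversed pentagon equation
$$s_{12}s_{13}s_{23}=s_{23}s_{12}. \tag{RPE}$$
Let $R\in \mathrm{Mat}_S(k)\otimes \mathrm{Mat}_S(k)$ be its permutation matrix. The *coefficient Hopf algebras* of Davydov [D, §5] and Militaru [M, Theorem 2.1] are the unital subalgebras
$$H_r(s)=\{(\omega\otimes\mathrm{id})R\},\qquad H_\ell(s)=\{(\mathrm{id}\otimes\omega)R\}$$
of $\mathrm{Mat}_S(k)$, where $\omega$ runs over the linear functionals on $\mathrm{Mat}_S(k)$. For $h=(\omega\otimes\mathrm{id})R\in H_r(s)$, the structure maps are
$$\Delta(h)=R(h\otimes1)R^{-1},\qquad \varepsilon(h)=\omega(1),\qquad \sigma(h)=(\omega\otimes\mathrm{id})(R^{-1}).$$
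For $h=(\mathrm{id}\otimes\omega)R\in H_\ell(s)$, they are $R^{-1}(1\otimes h)R$, $\omega(1)$ and $(\mathrm{id}\otimes\omega)(R^{-1})$ respectively.

**Theorem A.** *Over any field, $H_\ell(s)$ and $H_r(s)$ have Φ-set-theoretic bases whose structure constants all lie in $\{0,1\}$. In particular, in characteristic $0$ these bases are positive.*

**Earlier work.** In characteristic $0$, this is the main theorem of Colazzo and Janssens [CJ, Theorem 1 = Theorem 5.4]. Their proof, the simplest I know of, has three stages.

1. It imports structure theory from [CJK] and [COV]: the semigroup attached to $s$ is a left group, the first components of $s$ form a group acting freely, and $s$ has a retraction.
2. It obtains a basis by counting retraction classes, computing coinvariants and comparing dimensions in a Hopf module decomposition.
3. It computes the five structure maps and $\Phi$ in this basis.

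One could instead start from the full classification of finite bijective solutions by matched pairs of groups [COV, Theorem 1.1], which builds on the same structure theory. Matched pairs had appeared earlier in the work of Baaj and Skandalis on sufficiently regular pentagonal transformations [BS]. They also classify the finite-dimensional complex Hopf algebras with a positive basis, by Lu, Yan and Zhu [LYZ].

**What is new.** Section 2 is a complete proof of Theorem A. It produces the same bases as [CJ], and quotes only the Davydov–Militaru construction, which is needed to state the theorem. Of stage 1, only the left-group property remains, and we prove it in a few lines. Stages 2 and 3 are replaced by the disjointness of blocks and a remark on nonnegative integer matrices.

Sections 3 and 4 are not needed for Theorem A. They show that every Φ-set-theoretic basis, in any dimension and over any field, is a scalar multiple of the standard basis of a bicrossed product (Theorem B). This gives a short proof of the classification for group algebras [CJ, Theorem 8.1] and proves [CJ, Conjecture 5.6]. We also show that [CJ, Corollary 5.5] fails over $\mathbb Q$ as stated, and we prove a corrected version. We do not treat the result on infinite cocommutative solutions [CJ, Theorem 6.1].

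## 2. Proof of Theorem A

**Lemma 1.** *Let $t(x,y)=(xy,\;x*y)$ be a bijection of $S\times S$ with $t_{23}t_{13}t_{12}=t_{12}t_{23}$. Then, for all $x,x',y,y'\in S$:*

*(a) $xy=x'y$ implies $x=x'$;*

*(b) $xy=xy'$ implies $x'y=x'y'$.*

This is the left-group theorem of [COV, §2], proved there using a simplicity result from [CJK] and Rees's structure theorem. The use of the element $z*z$ below comes from that proof.

*Proof.* The first two coordinates of the equation give the identities of [KS]:
$$(xy)z=x(yz),\qquad (x*y)\big((xy)*z\big)=x*(yz).$$
By associativity, $t$ maps $S\times Sz$ into $Sz\times S$. These finite sets have the same size and $t$ is injective, so
$$t(S\times Sz)=Sz\times S\qquad\text{for every }z\in S. \tag{2}$$

The finite semigroup $S$ has an idempotent $z$. Put $e=z*z$. Given $b\in S$, use (2) to write $(z,b)=t(x,y)$ with $y\in Sz$. Then $yz=y$, so
$$be=(x*y)\big((xy)*z\big)=x*(yz)=x*y=b.$$
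Thus $e$ is a right identity.

Now let $y\in S$ be arbitrary and pick $a\in Sy$. Then $t(a,e)=(a,a*e)\in Sy\times S$, so $e\in Sy$ by (2). Hence $S=Se\subseteq Sy$. Right multiplication by any element is therefore onto, and so injective, which is (a). For (b), write $x'=wx$ and multiply $xy=xy'$ on the left by $w$. ∎

Write $R=\sum_{x,a\in S}E_{xa}\otimes R_{xa}$, where the $E_{xa}$ are the matrix units. The *block* $R_{xa}$ has entry $1$ in position $(y,b)$ if $s(a,b)=(x,y)$, and entry $0$ otherwise.

**Lemma 2.** *Two blocks of $R$ are equal or have disjoint supports.*

*Proof.* Let $\tau$ be the flip of $S\times S$. Inverting (RPE), or reversing the order of its three factors, shows that Lemma 1 applies to both $s^{-1}$ and $\tau s\tau$. Write the two resulting products as $xy$ and $x\circ y$. By their definitions,
$$s(a,b)=(x,y)\quad\Longrightarrow\quad a=xy\ \text{ and }\ y=b\circ a.$$

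Suppose that $R_{xa}$ and $R_{x'a'}$ both have a $1$ in position $(y,b)$, and that $R_{xa}$ has a $1$ in position $(y',b')$. That is,
$$s(a,b)=(x,y),\qquad s(a',b)=(x',y),\qquad s(a,b')=(x,y').$$
By symmetry between the two blocks, it suffices to prove $s(a',b')=(x',y')$.

Since $b\circ a=b\circ a'$, Lemma 1(b) gives $b'\circ a'=b'\circ a=y'$. So $s(a',b')=(x'',y')$ for some $x''$. Since $xy=xy'$, Lemma 1(b) also gives $x'y'=x'y=a'=x''y'$. By Lemma 1(a), $x''=x'$. ∎

The next lemma is the familiar fact that a matrix over $\mathbb N=\{0,1,2,\dots\}$ with an inverse over $\mathbb N$ is a permutation matrix.

**Lemma 3.** *In characteristic $0$, a basis of a Hopf algebra with all structure constants in $\mathbb N$ is Φ-set-theoretic.*

*Proof.* By (1), both $\Phi$ and $\Phi^{-1}$ send each basis tensor to a nonempty sum of basis tensors, with repetitions allowed. If $\Phi(b\otimes c)$ had two or more summands, then so would $\Phi^{-1}\Phi(b\otimes c)=b\otimes c$. ∎

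**Proof of Theorem A.** Let $M_1,\dots,M_d$ be the distinct nonzero blocks of $R$. Let $L_i$ be the sum of the $E_{xa}$ for which $R_{xa}=M_i$. Then
$$R=\sum_{i=1}^d L_i\otimes M_i .$$
The $L_i$ are nonzero $0$–$1$ matrices with disjoint supports, and by Lemma 2 so are the $M_i$. Both families are therefore linearly independent. It follows that $\{L_i\}$ is a basis of $H_\ell(s)$ and $\{M_i\}$ is a basis of $H_r(s)$.

Because the supports are disjoint, *every coordinate of a matrix in the basis $\{M_i\}$, or in the basis $\{M_i\otimes M_j\}$, is one of the entries of that matrix.*

Let $\omega_i$ be the functional that reads off one chosen entry in the support of $L_i$. Then $M_i=(\omega_i\otimes\mathrm{id})R$, so $\varepsilon(M_i)=\omega_i(1)\in\{0,1\}$. As a block of a permutation matrix, $M_i$ has at most one $1$ in each row and column. Hence
$$1,\qquad M_iM_j,\qquad \Delta(M_i)=R(M_i\otimes1)R^{-1},\qquad \sigma(M_i)=(\omega_i\otimes\mathrm{id})(R^{-1})$$
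are all $0$–$1$ matrices. So every structure constant of $\{M_i\}$ is $0$ or $1$. The same argument, using the other tensor factor, applies to $\{L_i\}$.

In characteristic $0$, Lemma 3 finishes the proof. In characteristic $p$, the structure constants are the reductions of those over $\mathbb Q$, because they are entries of the same integer matrices. So $\Phi$ again permutes the basis tensors. ∎

## 3. All Φ-set-theoretic bases

A *matched pair* consists of groups $B$ and $N$, a right action $\triangleleft$ of $N$ on the set $B$, and a left action $\triangleright$ of $B$ on the set $N$, such that
$$\beta\triangleright(gh)=(\beta\triangleright g)\big((\beta\triangleleft g)\triangleright h\big),\qquad (\alpha\beta)\triangleleft g=\big(\alpha\triangleleft(\beta\triangleright g)\big)(\beta\triangleleft g). \tag{3}$$
For finite $B$, the *bicrossed product* $k^B\bowtie k[N]$ of [T] is a Hopf algebra with *standard basis* $\{e_\beta g:\beta\in B,\ g\in N\}$. The $e_\beta$ are orthogonal idempotents with sum $1$, the elements of $N$ multiply as in $N$, and
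$$e_\beta g=g\,e_{\beta\triangleleft g},\qquad \Delta(e_\gamma)=\sum_{\alpha\beta=\gamma}e_\alpha\otimes e_\beta,\qquad \Delta(g)=\sum_\beta(\beta\triangleright g)\otimes e_\beta g. \tag{4}$$
The standard basis and its nonzero scalar multiples are Φ-set-theoretic, since (4) gives
$$\Phi(e_\gamma g\otimes e_\delta h)=e_{\gamma\beta^{-1}}(\beta\triangleright g)\otimes e_\beta gh,\qquad\text{where }\beta=\delta\triangleleft g^{-1}. \tag{5}$$

**Theorem B.** *Let $\mathcal B$ be a Φ-set-theoretic basis of a Hopf algebra $H$, of any dimension and over any field. Then there are a scalar $\lambda\ne0$, a matched pair $(B,N)$ with $B$ finite, and a Hopf algebra isomorphism $H\cong k^B\bowtie k[N]$ taking $\lambda\mathcal B$ to the standard basis.*

*Proof.* Since $\Phi$ is bijective, it permutes the basis tensors. Let $\omega$ be the functional equal to $1$ on $\mathcal B$, and put
$$\bar h=\omega(h_{(1)})h_{(2)}\quad(h\in H),\qquad N=\{\bar b: b\in\mathcal B\}.$$
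For $b,c\in\mathcal B$, applying $\omega\otimes\mathrm{id}$ shows that the second factor of $\Phi(b\otimes c)$ is $\bar bc$. Call the first factor $\psi_c(b)$. Both lie in $\mathcal B$, and
$$\Phi(b\otimes c)=\psi_c(b)\otimes\bar bc,\qquad bc=\varepsilon(\psi_c(b))\,\bar bc. \tag{6}$$
The second identity follows from the first by applying $\varepsilon\otimes\mathrm{id}$.

The map $\Phi$ satisfies (RPE), because both sides send $a\otimes b\otimes c$ to $a_{(1)}\otimes a_{(2)}b_{(1)}\otimes a_{(3)}b_{(2)}c$. Evaluating the two sides on a basis tensor by (6) and comparing last factors gives $\bar a\bar bc=\overline{\bar ab}\,c$. Thus
$$\overline{gb}=g\bar b\qquad(g\in N,\ b\in\mathcal B), \tag{7}$$
so $N$ is closed under multiplication.

*Step 1: the group $B$.* Write $1=\sum_{u\in U}\lambda_uu$ with $U\subseteq\mathcal B$ finite and all $\lambda_u\neq0$. For $c\in\mathcal B$, the identity $\Phi(1\otimes c)=1\otimes c$ reads
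$$\sum_{u\in U}\lambda_u\,\psi_c(u)\otimes\bar uc=\sum_{u\in U}\lambda_u\,u\otimes c.$$
The basis tensors on the left are distinct. Hence $\bar u=1$ for all $u\in U$, and each $\psi_c$ permutes $U$ with $\lambda_{\psi_c(u)}=\lambda_u$.

By (6), left multiplication by each $u\in U$ is diagonal in the basis $\mathcal B$. So the elements of $U$ commute, and $uv\in ku\cap kv=0$ for distinct $u,v\in U$. The $\lambda_uu$ are therefore orthogonal idempotents with sum $1$. Consequently exactly one $u_0\in U$ has $\varepsilon(u_0)\ne0$. As $u^2\neq0$, (6) forces $\psi_u(u)=u_0$, so $\lambda_u=\lambda_{u_0}$ for every $u\in U$. Replacing $\mathcal B$ by $\lambda_{u_0}\mathcal B$, we may assume that all $\lambda_u=1$.

The map $\Phi$ permutes the tensors $u\otimes v$ with $u,v\in U$. The general identities
$$\Delta(h)=\Phi(h\otimes1),\qquad \sigma(h)=(\varepsilon\otimes\mathrm{id})\Phi^{-1}(h\otimes1) \tag{8}$$
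then show that $K=\operatorname{span}U$ is a Hopf subalgebra. Having a basis of orthogonal idempotents, $K$ is the Hopf algebra of functions on its finite group $B$ of characters. So $U=\{e_\beta:\beta\in B\}$, with $u_0=e_1$ and $\Delta(e_\gamma)$ as in (4).

*Step 2: the group $N$.* Given $b\in\mathcal B$, choose $a,c\in\mathcal B$ with $\Phi(a\otimes c)=b\otimes e_1$. Applying $\mathrm{id}\otimes\varepsilon$ gives $\varepsilon(c)a=b$, so $a=b$. Then $\bar bc=e_1$, and (7) gives $\bar b\bar c=1$. Every element of the monoid $N$ thus has a right inverse in $N$, so $N$ is a group.

By (6), $b=\sum_{u\in U}bu$ is a linear combination of the basis elements $\bar bu$, so it is one of them. By (7), $\overline{gu}=g$ for $g\in N$ and $u\in U$. Hence $(g,u)\mapsto gu$ is a bijection $N\times U\to\mathcal B$.

For $u,v\in U$, (6) gives $(gu)(g^{-1}v)\in kv$. Summing over $v$ yields $gug^{-1}\in K$. So $N$ acts on $K$ by conjugation and permutes its primitive idempotents. This defines a right action by $g^{-1}e_\beta g=e_{\beta\triangleleft g}$. In particular, the elements $e_\beta g$ list $\mathcal B$ without repetition.

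*Step 3: the coproduct.* Let $g=\bar b\in N$. Coassociativity gives $\Delta(g)=\overline{b_{(1)}}\otimes b_{(2)}$. By (6), therefore,
$$\Delta(g)(1\otimes u)=\overline{\psi_u(b)}\otimes gu\qquad(u\in U).$$
Summing over $u$ gives the last formula of (4), for uniquely determined elements $\beta\triangleright g\in N$.

It remains to check the matched pair axioms. The counit axiom applied to $g$ gives $1\triangleright g=g$, and coassociativity gives $\alpha\triangleright(\beta\triangleright g)=(\alpha\beta)\triangleright g$. The equation $\Delta(gh)=\Delta(g)\Delta(h)$ is the first identity of (3). Finally, write
$$\Delta(g)=\sum_{\alpha,\beta}e_\alpha(\beta\triangleright g)\otimes e_\beta g .$$
Left multiplication by $\Delta(e_\gamma)$ selects the terms with $\alpha\beta=\gamma$. Right multiplication by $\Delta(e_{\gamma\triangleleft g})$ selects those with $\big(\alpha\triangleleft(\beta\triangleright g)\big)(\beta\triangleleft g)=\gamma\triangleleft g$. The two results agree, because $e_\gamma g=ge_{\gamma\triangleleft g}$. This is the second identity of (3). ∎

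For the standard basis of a bicrossed product, $\overline{e_\beta g}=g$. So the construction recovers the matched pair from the basis.

## 4. Consequences and a correction

**Corollary 4.** *For a Hopf algebra $H$ of any dimension over a field of characteristic $0$, the following are equivalent:*

1. *$H$ has a Φ-set-theoretic basis;*
2. *$H\cong k^B\bowtie k[N]$ for a matched pair with $B$ finite;*
3. *$H$ has a basis with all structure constants in $\mathbb N$.*

*In particular, a Hopf algebra with a Φ-set-theoretic basis has a positive basis, as conjectured in* [CJ, Conjecture 5.6].

*Proof.* Theorem B gives 1 ⇒ 2, and Lemma 3 gives 3 ⇒ 1. For 2 ⇒ 3, the bialgebra structure constants of the standard basis are $0$ or $1$ by (4). Those of the antipode lie in $\mathbb N$ by (5) and (8). ∎

**Corollary 5** ([CJ, Theorem 8.1], here over any field). *Let $\mathcal B$ be a Φ-set-theoretic basis of a group algebra $k[G]$. Then $G=A\rtimes N$ with $A$ finite abelian, and a scalar multiple of $\mathcal B$ is*
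$$\{e_\chi g:\chi\in\operatorname{Hom}(A,k^\times),\ g\in N\},\qquad e_\chi=\frac1{|A|}\sum_{a\in A}\chi(a^{-1})a .$$
*The idempotents in this basis are the $e_\chi$, and these are exactly its elements whose support contains $1$. With $(g\cdot\eta)(a)=\eta(g^{-1}ag)$, we have*
$$\Phi(e_\chi g\otimes e_\eta h)=e_{\chi(g\cdot\eta)^{-1}}\,g\otimes e_{g\cdot\eta}\,gh .$$

*Proof.* Apply Theorem B to $H=k[G]$. The Hopf subalgebra $K$ equals $k[A]$ for some subgroup $A$ of $G$. Since $K\cong k^B$, the group $A$ is finite abelian and has $|A|$ characters with values in $k$. Thus $|A|\neq0$ in $k$, and the primitive idempotents of $K$ are the $e_\chi$.

For $g\in N$, (4) gives $\Delta(g)\in H\otimes Kg$. By cocommutativity $\Delta(g)\in Kg\otimes H$, so every $\beta\triangleright g$ lies in $Kg$. Since $H=\bigoplus_{h\in N}Kh$, this forces $\beta\triangleright g=g$. Hence $g$ is group-like, and $N\le G$.

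The same direct sum shows that $N$ is a transversal of $A$ in $G$. Also $N$ normalises $A=K\cap G$, so $G=A\rtimes N$. The support of $e_\chi g$ is $Ag$ and its square lies in $Kg^2$, which gives the assertion about idempotents. The formula for $\Phi$ is (5). ∎

Similarly, if $H$ is a domain, then $B$ is trivial and $\lambda\mathcal B=N$ consists of group-like elements. This recovers the statement on domains in [CJ, Theorem 6].

**Integrality cannot be dropped from Corollary 4.** It is asserted in [CJ, Corollary 5.5] that, over any field of characteristic $0$, a finite-dimensional Hopf algebra with a positive basis is a bicrossed product. Over $\mathbb C$ this is the theorem of [LYZ]. Over $\mathbb Q$ it is false, as the coordinate ring of a group scheme of Katz and Mazur [KM, §8.7] shows.

In the real Hopf algebra $\mathbb R^{\mathbb Z/2}\otimes\mathbb R[C_2]$, with $C_2=\langle g\rangle$, let $H$ be the $\mathbb Q$-span of
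$$e_0,\qquad e_1,\qquad x=e_0g,\qquad y=\sqrt2\,e_1g.$$
The antipode is the identity, $\varepsilon(x)=1$, $\varepsilon(y)=0$, and
$$x^2=e_0,\quad y^2=2e_1,\quad xy=0,\quad \Delta(x)=x\otimes x+\tfrac12\,y\otimes y,\quad \Delta(y)=x\otimes y+y\otimes x .$$
So $H$ is a Hopf algebra over $\mathbb Q$ with a positive basis. As an algebra, $H\cong\mathbb Q^2\times\mathbb Q(\sqrt2)$.

In a matched pair with $|B||N|=4$, both actions are trivial, since they fix the identity elements. A four-dimensional bicrossed product over $\mathbb Q$ is therefore isomorphic as an algebra to $\mathbb Q^4$ or to $\mathbb Q[C_4]\cong\mathbb Q^2\times\mathbb Q(i)$. So $H$ is not a bicrossed product, and by Theorem B it has no Φ-set-theoretic basis.

The uniqueness of the matched pair asserted in the same corollary holds once the basis is fixed, as noted after Theorem B. It does not hold for $H$ alone, since $k[C_2\times C_2]\cong k^{C_2}\otimes k[C_2]$ in characteristic $0$. Neither correction affects Theorem A.
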